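\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\problembox}[4]{%
\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textsc{#1}\hfill\textbf{Parameter:} #2\\
\textbf{Input:} #3\\
\textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Group Feedback Vertex Set, Half-Integral Branching,\\
and Linear-Time FPT Algorithms below $4^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branching on a half-integral LP relaxation solves \textsc{Group Feedback Vertex Set} and \textsc{Subset Feedback Vertex Set} with a search tree of size $4^k$, where $k$ is the solution size.
Iwata, Yamaguchi, and Yoshida made this method run in time linear in the number $m$ of edges.
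The base $4$, however, has not been improved even with an arbitrary polynomial dependency on $m$.

We show that there is an absolute constant $\varepsilon>0$ such that a randomized algorithm solves \textsc{Group Feedback Vertex Set}, over any group, with $O((4-\varepsilon)^k m)$ operations.
The same bound follows for \textsc{Subset Feedback Vertex Set} and \textsc{Non-monochromatic Cycle Transversal}.
The main step is to prove that an instance on which the branching has no slack has exponentially many optimal solutions.
We also reduce the factor $d^{2k}$ for \textsc{0/1/all Deletion} and \textsc{Node Unique Label Cover} with domain size $d\ge3$ to $(2\sqrt d+0.6)^k$, deterministically and again in linear time.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The $4^k$ Bound of Half-Integral Branching}

Many of the fastest FPT algorithms for deletion problems branch on a half-integral LP relaxation~\cite{Gui,CPPW,LNRRS,IWY,LW}.
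Every branching raises the LP lower bound by at least $\frac12$, so the search tree has depth $2k$.
A two-way branching therefore yields the factor $4^k$, and a $d$-way branching yields $d^{2k}$.
Iwata, Wahlstr\"om, and Yoshida~\cite{IWY} obtained these factors for \textsc{Group Feedback Vertex Set} (\textsc{Group FVS}) and \textsc{Node Unique Label Cover}, respectively.
Iwata, Yamaguchi, and Yoshida~\cite{IYY} then solved the relaxations in $O(km)$ time, which made the algorithms linear in the input size.

In this paper we lower both factors and keep the linear dependency on the input size.
Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering\small
\caption{Previous and new bounds. Here $T_\Gamma$ is the time for one group operation, $d\ge 3$ is the domain size, and $\rho_d=(1+\sqrt{16d+1})/2$. The first three new algorithms are randomized.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
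\hline
Problem & Previous~\cite{IYY} & This paper\\ \hline
\textsc{Group FVS} & $O(4^kkmT_\Gamma)$ & $O((4-\varepsilon)^kmT_\Gamma)$\\ \hline
\textsc{Subset FVS} & $O(4^kkm)$ & $O((4-\varepsilon)^km)$\\ \hline
\textsc{Non-monochromatic Cycle Transversal} & $O(4^kkm)$ & $O((4-\varepsilon)^km)$\\ \hline
\textsc{0/1/all Deletion} & $O(d^{2k}km)$ & $O(\rho_d^kdk^2m)$\\ \hline
\textsc{Node Unique Label Cover} & $O(d^{2k}km)$ & $O(\rho_d^kdk^2m)$\\ \hline
\end{tabular}
\end{table}

\subsection{\textsc{Group FVS} and \textsc{0/1/all Deletion}}

Let $\Gamma$ be a group whose products and equality tests take $T_\Gamma$ time.
In a \emph{$\Gamma$-labeled graph}, each edge $uv$ carries elements $\lambda(uv)$ and $\lambda(vu)=\lambda(uv)^{-1}$.
A vertex labeling $\varphi$ is \emph{consistent} if $\varphi(u)\lambda(uv)=\varphi(v)$ on all edges, and a graph having such a labeling is \emph{balanced}.

\problembox{Group Feedback Vertex Set}{$k$}
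{A $\Gamma$-labeled graph $G$ with $m$ edges and an integer $k$.}
{Does $G$ have a \emph{deletion set} of size at most $k$, that is, a vertex set $X$ for which $G-X$ is balanced?}

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that \textsc{Group FVS} can be solved in $O((4-\varepsilon)^kmT_\Gamma)$ time by a randomized algorithm.
It never accepts a no-instance, and on a yes-instance it finds a deletion set of size at most $k$ with probability at least $2/3$.
\end{theorem}

In \textsc{0/1/all Deletion}, each vertex has a domain of size at most $d$, and some vertices have prescribed values.
Each edge carries a permutation constraint $\pi(\varphi(u))=\varphi(v)$ or a two-fan constraint $(\varphi(u)=a)\vee(\varphi(v)=b)$.
We must make the instance satisfiable by deleting at most $k$ vertices.
\textsc{Node Unique Label Cover} is the case with only permutation constraints.

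\begin{theorem}\label{thm:domain}
For $d\ge3$, \textsc{0/1/all Deletion} can be solved deterministically in $O(\rho_d^kdk^2m)$ time, where $\rho_d=(1+\sqrt{16d+1})/2<2\sqrt d+0.6$.
\end{theorem}

For example, the base drops from $9$ to $4$ when $d=3$.

\subsection{Related Work}

\textsc{Group FVS} was introduced by Guillemot~\cite{Gui} and shown to be FPT in $k$ alone by Cygan, Pilipczuk, and Pilipczuk~\cite{CPP}.
To our knowledge, the bases in the middle column of Table~\ref{tab}, which go back to~\cite{IWY,LW}, were the best known for the general problems; see~\cite{Sen} for a recent use of them.
Smaller bases are known in special cases.
\textsc{Odd Cycle Transversal} can be solved in $O^*(2.3146^k)$ time~\cite{LNRRS}.
Ordinary \textsc{FVS} can be solved in $O^*(3.46^k)$ deterministic time~\cite{IK}, in $O^*(2.7^k)$ randomized time~\cite{LN}, and in subexponential time if the recently announced algorithms for counting SAT are assumed~\cite{KPSXZ}.
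Our results use no such assumption.
The factor $\rho_d^k$ is unlikely to be replaceable by $f(k)d^{O(1)}$, because \textsc{Unique Label Cover} is W[1]-hard in $k$ alone~\cite{CCHPP}.

Several of our ingredients have predecessors.
A close study of the branchings that raise the lower bound by exactly $\frac12$ underlies the algorithms for \textsc{Edge Multiway Cut}~\cite{CCF} and \textsc{Edge Bipartization}~\cite{PPW}.
Proving persistency with disjoint paths follows~\cite{Gui,LW}.
The trade-off between predictable choices and many solutions is in the spirit of Paturi, Pudl\'ak, and Zane~\cite{PPZ}.
Theorem~\ref{thm:domain} starts from a remark in~\cite{IWY}, made for edge deletion, that only some of the branchings need to be $d$-way.

\subsection{Proof Sketch}

The algorithm of~\cite{IYY} grows a region of vertices with known labels, and either fixes or deletes a vertex on its frontier.
If these choices are made by fair coins, any given successful run has probability at least $4^{-k}$.
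We bias the choices so that a run becomes exponentially more likely unless it looks like the depth-first search of a critical random binary tree.
In such a \emph{tame} run, almost every deleted vertex has three sides, and the side from which it was reached lies in a large tree-like part of $G-X$.

Suppose that many deleted vertices have \emph{two} sides in large trees.
We can then restore any subset of them that meets every tree an even number of times, and delete equally many branching vertices of the trees instead.
This produces exponentially many optimal solutions.
Every optimal solution is close to the output of some run, so the success probability again exceeds $4^{-k}$ exponentially.

It remains to find the second side.
We let the algorithm postpone a random half of the trees of a tame run, which costs only $o(k)$ random bits.
The new run is again tame, and it must reach the leaves of the postponed trees from another side.
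The difficulty is that LP reductions change the solution being followed, and one changed vertex of high degree can affect all the trees.
We handle this by comparing three runs whose changes are disjoint.

\subsection{Comparison to the Algorithm of Iwata, Yamaguchi, and Yoshida}

We use the LP solver of~\cite{IYY} as a black box and change only the search.
Unlike their algorithm, that of Theorem~\ref{thm:main} is randomized.
We prove that $\varepsilon$ exists but do not estimate it, and any value extracted from our proof would be extremely small.
The proof needs labelings that can be shifted and an initially empty frontier.
For this reason we do not improve their $4^k$ bounds for the problems with two-fan constraints, or their $2^k$ bound for \textsc{Node Multiway Cut}.

\subsection{Organization}

Section~\ref{sec:def} collects the facts about the relaxation.
Section~\ref{sec:proc} describes the randomized search, and Section~\ref{sec:prob} bounds its success probability.
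Section~\ref{sec:fpt} derives the results in Table~\ref{tab}.

\section{Definitions}\label{sec:def}

\subsection{Basic Notations}

By subdividing edges and discarding isolated vertices, we assume that $G$ is simple and has $O(m)$ vertices.
In Sections~\ref{sec:def}--\ref{sec:prob}, $k$ is the \emph{minimum} size of a deletion set.
We take vertex labels from $\Gamma\times\mathbb Z$ and call the second coordinate the \emph{color}; consistency requires the ends of an edge to have equal colors.
Two consistent labelings of a connected graph differ by a \emph{shift}, that is, a left multiplication.
We write $U+v$ for $U\cup\{v\}$ and $U-v$ for $U\setminus\{v\}$.

\subsection{States and the Half-Integral Relaxation}

A \emph{state} $I$ consists of a subgraph $H$ of $G$, a set $A\subseteq V(H)$ called the \emph{frontier}, a label for each vertex of $A$ called its \emph{pin}, and a list $Y$ of \emph{paid} vertices.
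A \emph{solution} of $I$ is a set $S\subseteq V(H)$ with $|Y|+|S|\le k$ such that $H-S$ has a consistent labeling that agrees with the pins on $A\setminus S$.
We then call $Y\cup S$ \emph{compatible} with $I$.

A walk starting in $A$ carries the pin of its first vertex along its edges.
It is \emph{conflicting} if it has no inner vertex in $A$ and ends in $A$ with a label different from the pin there.
A \emph{cover} is a function $x\colon V(H)\to\{0,\frac12,1\}$ under which every conflicting walk has weight at least $1$, counted with multiplicity.
Let $|x|$ be its total weight, and let $R(x)$ be the set of vertices reachable from $A$ by paths of weight zero.
The \emph{level} of $I$ is $2|Y|+2\min_x|x|$.
It is at most $2k$ if $I$ has a solution.

To \emph{pay} a vertex is to move it from $H$ to $Y$.
To \emph{apply} a cover $x$, we pay the vertices of weight $1$ and \emph{fix} those of $R(x)$: we remove them from $H$ and pin their remaining neighbors with the implied labels.
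These labels are unique because $x$ is a cover.

\begin{lemma}[{\cite[Theorem~3 and Section~5.1]{IYY}}]\label{lem:lp}
In $O(kmT_\Gamma)$ time we can either conclude that every cover has weight above a given bound of order $k$, or compute a minimum cover after whose application $\frac12\mathbf 1_A$ is the unique minimum cover, where $A$ is the new frontier.
The application preserves the level.
\end{lemma}

A \emph{piece} is an edge inside $A$, or a component of $H-A$ together with its edges to $A$.
\emph{Cleaning} removes every piece that has a consistent labeling agreeing with the pins.
We \emph{reduce} a state by applying the cover of Lemma~\ref{lem:lp} and cleaning.
A state is \emph{reduced} if it is clean and $\frac12\mathbf 1_A$ is its unique minimum cover.

Let $I$ be reduced and $v\in A$.
An \emph{F-move at $v$} applies a cover that is minimum subject to $x(v)=0$ and leads, after cleaning, to a reduced state.
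We compute one, with result $F_vI$, by fixing $v$, paying the neighbors whose pins conflict with it, and reducing.
The \emph{D-move at $v$} pays $v$ and reduces; its result is $D_vI$.
The increase $\ell$ of the level is the \emph{progress}.
By the uniqueness of the minimum cover, every move has $\ell\ge1$.
If $d$ vertices are paid, then $|A|$ changes by $\ell-2d$.

We use three more operations.
We may pin a new vertex.
We may give some pins of one color a \emph{fresh} (so far unused) color.
Finally, we may \emph{excuse} a vertex: it is added to $Y$, but stays in $H$ without a pin and with its edges to the remaining vertices.
A paid vertex that is not excused is called \emph{deleted}.

After any of our operations, a solution of the new state together with the newly paid vertices solves the old state.
Hence a set compatible with a state is compatible with all earlier states, and it is a deletion set of $G$.
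In particular, every solution satisfies $|Y\cup S|=|Y|+|S|=k$.
We refer to this as \emph{tightness}.
We also use the following fact without comment: a vertex of $H$ that has never been pinned or excused still has all its edges, except those to deleted vertices.

\subsection{Threads and Plans}

\begin{lemma}\label{lem:threads}
Let $x$ be a minimum cover, or a cover that is minimum subject to $x(v)=0$ for some $v\in A$.
There is a family of paths, called \emph{threads}, with the following properties.
\begin{enumerate}
\item Each thread starts in $A$, and all its vertices but the last are in $R(x)$.
\item One thread ends at each vertex of weight $\frac12$, and two threads carrying different labels end at each vertex of weight $1$.
\item Threads are disjoint except for these common ends and the common start $v$.
\end{enumerate}
For an F-move with progress $\ell$, we can find such threads in $O(kmT_\Gamma)$ time so that $\ell+1$ of them start at $v$ and one starts at every other vertex of $A$.
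\end{lemma}

\begin{proof}
We build a network with node capacities.
Each vertex of $R(x)$ has capacity $1$, except that $v$ has infinite capacity.
Each vertex of weight $\frac12$ is a sink of capacity $1$.
Each vertex of weight $1$ is a sink of capacity $2$, entered through one node of capacity $1$ for each label it receives from its pin or from $R(x)$.
The pins are the sources, and arcs lead from each vertex of $R(x)$ to its neighbors outside $A\cap R(x)$.

Given a finite node cut, give each vertex half the capacity of its cut nodes, truncated at $1$.
We claim that this is a cover.
A conflicting walk, read from either end up to its first vertex with $x>0$, meets the cut.
If the two meetings are at different positions, the walk has weight at least $1$.
Otherwise they are at a vertex with $x=1$ reached with two different labels, and this vertex gets weight $1$.
Thus every cut has capacity at least $2|x|$, and a maximum flow saturates all the sinks.

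If the state is reduced and $v$ gets capacity $1$, the same argument gives a flow of value $|A|$, which uses every pin once.
We then lift the capacity of $v$ and augment $\ell$ times.
In each search, a label arriving at a sink is compared only with the at most two labels that currently carry flow there.
\end{proof}

A \emph{plan} is a pair $(X,K)$ with $X\subseteq V(G)$ and $K\subseteq A\setminus X$ such that $|Y|+|X\cap V(H)|+|K|\le k$ and $H-X$ has a consistent labeling that agrees with the pins outside $X\cup K$.
The vertices of $K$ are \emph{tokens}, and those of $A\setminus(X\cup K)$ are \emph{trusted}.
A plan gives the solution $(X\cap V(H))\cup K$, and a solution $S$ gives the plan $(S,\emptyset)$.
Paying an untrusted frontier vertex clearly preserves a plan.

\begin{lemma}\label{lem:plan}
Let $(X,K)$ be a plan and let $x$ be as in Lemma~\ref{lem:threads}, with $v$ trusted.
After applying $x$, let $K'$ be the set of frontier vertices outside $X$ whose thread meets $X\cup K$.
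Then $(X,K')$ is a plan.
It remains one if some of the newly paid vertices outside $X$ are excused.
\end{lemma}

\begin{proof}
The old labeling agrees with every pin whose thread avoids $X\cup K$.
The two threads of a paid vertex carry different labels, so one of them meets $X\cup K$.
By disjointness, the paid vertices and the untrusted frontier vertices are thus charged to distinct vertices of $X\cup K$ on their threads.
This gives the size bound.
An excused vertex outside $X$ keeps its old label.
\end{proof}

\subsection{Plain Vertices}

A \emph{partial labeling} $y$ selects a set of edges and labels the two ends of each selected edge consistently; a vertex may get different labels from different edges.
A vertex has cost $2$ if it has two different labels, counting its pin.
It has cost $1$ if it has exactly one label and an unselected edge, and cost $0$ otherwise.
Let $c(y)$ be the total cost, and call $c(y)-|A|$ the \emph{excess}.
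Let $y\sqcap z$ keep the edges labeled equally by $y$ and $z$, and let $y\sqcup z$ keep in addition those selected by only one of them.
By~\cite{IWY} and~\cite[Appendix~A]{IYY}, the halved vertex costs form a cover, and
\begin{equation}\label{eq:sub}
c(y\sqcap z)+c(y\sqcup z)\le c(y)+c(z).
\end{equation}
In a reduced state every nonempty partial labeling has positive excess.
Indeed, otherwise its costs equal $\mathbf 1_A$, and its edges form pieces that cleaning would remove.

\begin{definition}
A frontier vertex $v$ of a reduced state is \emph{plain} if $F_v$ has $(\ell,d)=(1,0)$, $D_v$ has $(\ell,d)=(1,1)$, and neither move fixes another frontier vertex.
The state is \emph{plain} if all its frontier vertices are.
For a plain $v$, the move $F_v$ replaces $v$ by two new frontier vertices $v_1,v_2$, its \emph{children}.
The edges removed by $F_v$ form the \emph{blob} $B_v$.
The vertices of $B_v$ other than $v,v_1,v_2$ form its \emph{interior}.
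We call $v$ \emph{split} if $v_1$ and $v_2$ lie in different components of $B_v-v$.
\end{definition}

The move $F_v$ labels $B_v$ consistently, which gives a partial labeling $y_v$ of excess $1$.

\begin{lemma}\label{lem:blob}
Let $I$ be a plain state and $v\in A$.
\begin{enumerate}
\item If $z$ labels an edge at $v$ in agreement with the pin, then the restriction of $z$ to $F_vI$ has smaller excess than $z$. In particular, $z$ lies inside $B_v$ if its excess is $1$.
\item $B_v$ contains no other vertex of $A$.
\item If all states reachable by at most $j$ F-moves are plain, then no partial labeling of excess at most $j+1$ contains a path between two frontier vertices.
\item $D_v$ removes only $v$ and components of $H-v$ that lie in the interior of $B_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $y_v\sqcap z$ and $y_v\sqcap(y_v\sqcup z)$ are nonempty, so they cost at least $c(y_v)$.
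Using~\eqref{eq:sub} twice gives $c(y_v\sqcup(y_v\sqcup z))\le c(z)$.
The labeling on the left equals $y_v$ on $B_v$ and $z$ elsewhere.
Its cost is that of the restriction of $z$ in $F_vI$, whose frontier is larger by one.

(2) If $B_v$ contains $u\in A-v$, then (1) applied at $u$ gives $B_v\subseteq B_u$.
Then $v$ has no edges in $F_uI$, although it is on the frontier of this reduced state.

(3) Suppose that $z$ contains such a path.
We may assume that $z$ agrees with the pin on an edge at some $u\in A$; otherwise all the frontier vertices it touches cost $2$, and we can shift $z$ at no cost.
Follow the path from an end other than $u$ until it ends or meets $B_u$.
By (2), this gives a path between two frontier vertices of $F_uI$, and by (1) the excess has decreased.
After at most $j+1$ rounds we have a nonempty labeling without positive excess, a contradiction.

(4) A piece cleaned by $D_v$ is adjacent to $v$.
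Labeling it together with its edges to $v$ has excess at most $1$.
By (3) it is attached to no other frontier vertex, and after a shift, (1) puts all its edges in $B_v$.
It contains no child, since a child has an edge outside $B_v$.
\end{proof}

Consequently, in a plain state $B_v$ is connected, and its interior vertices are unpinned and have all their edges in $B_v$.
If $v$ is split, each component of $B_v-v$ is balanced and is attached to the rest of $H-v$ through at most one vertex.
By tightness, a solution that contains a split vertex therefore avoids the interior of its blob.

\begin{lemma}\label{lem:nonsplit}
Let $I$ and $F_vI$ be plain, and suppose that the child $v_1$ is not split in $F_vI$.
Let $S$ be a solution of $F_vI$ containing $v_1$ and $v_2$.
Then $S$ can be changed inside $B_{v_1}$ into a solution of $F_vI$ that avoids $v_1$, or $S-v_1+v$ is a solution of $I$.
\end{lemma}

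\begin{proof}
If $S$ has a second vertex in $B_{v_1}$, replace all its vertices there by the two children of $v_1$.
Otherwise these children are joined in $B_{v_1}-S$, so their labels agree with a single shift of $y_{v_1}$.
Use this shift on all of $(B_v\cup B_{v_1})-v-v_2$.
\end{proof}

\section{Randomized Branching}\label{sec:proc}

For every integer $s\ge1$ we define a randomized process $P_s$.
It runs in $k^{O(s)}mT_\Gamma$ time and either aborts or \emph{succeeds}, that is, outputs a deletion set of size at most $k$.
This section and the next prove the following.

\begin{theorem}\label{thm:prob}
There are constants $s^*$, $k_0$, and $\delta>0$ such that, on every instance with optimum $k\ge k_0$, some $P_s$ with $s\le s^*$ succeeds with probability at least $4^{-k}e^{\delta k}$.
\end{theorem}

All choices not declared random are made by a fixed rule.

\subsection{Events}

A reduced state with $A\ne\emptyset$ is \emph{calm} if every sequence of at most $2s$ moves leads to a plain state and, when the last move is an F-move, to a state in which both new children are split.

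For a state that is not calm, we take a shortest violating sequence and build a decision tree, called an \emph{event}.
It follows the sequence to a state $J$ specified below.
At each move on the way, the opposite move at the same vertex is an outcome.
The remaining outcomes are as follows.
\begin{description}
\item[(Case 1)] In $J$, some $F_v$ has $(\ell,d)\ne(1,0)$ or some $D_v$ has $(\ell,d)\ne(1,1)$. The outcomes are $F_vJ$ and $D_vJ$.
\item[(Case 2)] Case 1 fails, and $F_v$ fixes another frontier vertex $u$. Since its progress is $1$, it is also an F-move at $u$. The outcomes are $F_vJ$ and the result of a D-move that pays both $u$ and $v$.
\item[(Case 3)] Case 1 fails, and $D_v$ fixes a frontier vertex $u$. We regard it as an F-move at $u$. The outcomes are $D_vJ$ and $D_uJ$.
\item[(Case 4)] $J$ and $F_vJ$ are plain, but $v_1$ is not split in $F_vJ$. The outcomes are $D_vJ$, $F_{v_1}F_vJ$, and $F_{v_2}D_{v_1}F_vJ$. We call $D_{v_2}D_{v_1}F_vJ$ the \emph{omitted outcome}.
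\end{description}
When $A=\emptyset$ and $H$ is nonempty, we pin some vertex, the \emph{root}, with a fresh color and reduce.
This starts a new \emph{phase}, and we count it as an event with one outcome.
Its progress is positive, because cleaning has removed the balanced components.

To \emph{follow} a plan is to make an F-move at a trusted vertex whenever the decision tree offers one, and the D-move otherwise.
At a new root we shift the labeling of its component.
By Lemma~\ref{lem:plan}, we still have a plan afterwards, although we may arrive at the omitted outcome.

\begin{lemma}\label{lem:weights}
There is $\gamma=\gamma(s)\in(0,1)$ such that, for all sufficiently small $\tau>0$, the weights
\[
w(\ell,d)=2^{-\ell}\exp\bigl(\tau(\ell-2d)+\gamma\tau(1+d)\bigr)
\]
of the outcomes of any event sum to at most $1$. Here $\ell$ and $d$ are totals over the event.
\end{lemma}

\begin{proof}
The weight decreases in $\ell$ and in $d$.
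So, apart from the root event, it suffices to consider at most $2s$ moves at plain vertices followed by one of the patterns
\[
\{(2,0),(1,1)\},\ \{(1,0),(2,1)\},\ \{(1,1),(2,0),(3,1)\},\ \{(1,1),(1,1)\},\ \{(1,0),(1,2)\}.
\]
For the root event and the first three patterns, $\sum2^{-\ell}<1$.
For the last two, $\sum2^{-\ell}=1$ and $\sum2^{-\ell}(\ell-2d)\le-2^{-2s}$, so the derivative at $\tau=0$ is negative if $\gamma$ is small.
\end{proof}

\subsection{The Process}

A word over $\{\mathsf F,\mathsf D\}$ is \emph{complete} if the number of $\mathsf D$'s first exceeds the number of $\mathsf F$'s at its last letter.
A word of length at most $2k$ is \emph{typical} if $|\#\mathsf F-\#\mathsf D|\le\gamma k/(2s^2)$ and, for every $p\le s$, at most $2k/\sqrt p$ positions fail to start a complete subword with at most $p$ letters $\mathsf D$.
In a uniformly random word, a position at distance at least $2p$ from the end fails with probability $\binom{2p}p4^{-p}\le1/\sqrt{\pi p}$, and each letter affects at most $2p$ positions.
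By the bounded differences inequality~\cite{McD}, there is $\beta=\beta(s)>0$ such that, for large $k$, at most an $e^{-\beta k}$ fraction of the words of each length is atypical.
We fix $\tau\le\min\{\beta,s^{-2},10^{-3}\}/10$ for which Lemma~\ref{lem:weights} holds.

The process $P_s$ first draws a length $n\le2k$ uniformly and a word $\omega$ of that length.
With probability $\frac12$ the word is uniform, and otherwise it is uniform among the atypical words, if there are any.
The latter can be sampled by dynamic programming in $k^{O(s)}$ time.
The process also draws two subsets of $\{1,\dots,2k\}$, each with a uniform size and uniformly given its size.
They specify the \emph{marked} iterations and the \emph{flagged} payments.

It starts from $G$ with $A=Y=\emptyset$ and cleans.
Some colors will be declared \emph{low}.
The frontier is kept on a stack, with the vertices of low colors at the bottom.
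An unmarked iteration does the following.
\begin{itemize}
\item In a calm state, it makes a \emph{step}: it reads the next letter of $\omega$ and makes that move at the top vertex. An F-step pushes the two children.
\item Otherwise, it chooses each outcome of the event with probability $w(\ell,d)$ and aborts with the remaining probability.
\end{itemize}
A marked iteration makes an \emph{intervention} instead.
It chooses uniformly one move of the decision tree of the step or event, and performs the moves up to and including it.
The omitted outcome is allowed here, and the F-move of Case 2 is listed once for $u$ and once for $v$.
It then decides uniformly at random which of the following applicable operations to add.
\begin{itemize}
\item \emph{Lowering}, after an F-move at $v$ with progress $\ell$: choose a uniform subset of the $\ell+1$ threads starting at $v$, and give their pinned ends one fresh low color.
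\item \emph{Excusing a child}, after the F-move at a split vertex of a calm state.
\item A \emph{jump}, after the D-move at a split vertex of a calm state: pin one of its children with a fresh color. This child is also called a root.
\end{itemize}
A vertex whose payment is flagged is excused at the end of the move or reduction that pays it.
After these operations we reduce again, repeatedly if necessary.
None of them decreases the level.

The process aborts if the level exceeds $2k$ or $\omega$ is too short, and it outputs $Y$ when $H$ is empty.
There are at most $2k$ iterations, and each uses Lemma~\ref{lem:lp} at most $k^{O(s)}$ times.

\subsection{Tame Runs}

A \emph{$p$-bush} is a sequence of consecutive iterations, all of them steps, whose letters form a complete word with at most $p$ letters $\mathsf D$.
It processes one vertex, its \emph{head}, and all descendants of the head.

A \emph{guide} is a rule, used only in the analysis, that prescribes the random choices of $P_s$ so that the run succeeds.
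It may toss fair coins to choose between two different moves.
A run of a guide is \emph{$\eta$-cheap} if it has at most $\eta k$ interventions and flags, and the F-moves followed by a lowering contribute at most a $0.999$ fraction of the total progress of the interventions.
Let $N$ be the number of events and interventions plus the number of vertices paid in them.
The run is \emph{tame} if $N\le k/s^2$, at most $k/s^2$ coins are tossed, and there are at most $4k/\sqrt p$ maximal $p$-bushes for every $p\le s$.

\begin{lemma}\label{lem:tame}
For every $s$ there is $\eta>0$ such that the following holds for large $k$.
\begin{enumerate}
\item Every successful run of $P_s$ without interventions and flags has probability at least $4^{-k}e^{-k/s}$.
\item If all runs of a guide are $\eta$-cheap and none is tame, then $P_s$ succeeds with probability at least $4^{-k}e^{\eta k}$.
\end{enumerate}
\end{lemma}

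\begin{proof}
Consider an $\eta$-cheap successful run.
Its marks, its flags, and the choices in its interventions have probability at least $e^{-hk}\prod w(\ell,d)$, where the product is over the interventions and $h\to0$ as $\eta\to0$.
Here we use that a lowering draws $\ell+1$ bits and that $2^{-0.999}\ge e^\tau/2$.
Over all iterations, $\sum\ell=2k$ and $\sum(\ell-2d)=0$.
Absorbing polynomial factors into $e^{-hk}$, the run has probability at least
\[
4^{-k}\exp\bigl(-hk-\tau|\#\mathsf F-\#\mathsf D|+\gamma\tau N\bigr),
\]
and at least $e^{\beta k}$ times this if its word is atypical.
This proves (1).

Suppose that the word is typical and $N\le k/s^2$.
The number of maximal complete subwords with at most $p$ letters $\mathsf D$ equals $\#\mathsf D-\#\mathsf F$ plus the number of failing positions.
Each event or intervention interrupts at most one of these subwords, which then falls into at most $p$ bushes.
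So there are at most $4k/\sqrt p$ maximal $p$-bushes.

Hence a run that is not tame has an atypical word, or a typical word and $N>k/s^2$, or more than $k/s^2$ coins.
If $\eta$ is small and the run has $b$ coins, its probability is at least $4^{-k}e^{\eta k}2^{-b}$ in each case.
The values $2^{-b}$ sum to $1$ over the runs of the guide, which proves (2).
\end{proof}

\subsection{Trees}

Let $p\le s$, and let $w$ be a grandchild of the head of a maximal $p$-bush at which an F-step is made.
Let $t$ be the parent of $w$.
Take the union of the blobs of $t$, of $w$, and of the fixed descendants of $w$, and remove $t$ and the paid descendants of $w$.
The vertex set $U$ of the component containing $w$ is a \emph{$p$-tree}.
Its \emph{gate} is $t$, and its \emph{leaves} are the paid descendants of $w$.
Distinct $p$-trees are disjoint and contain no gates of $p$-trees.
A tame run has $O(k/\sqrt p)$ $p$-trees, and all but $O(k/\sqrt p)$ paid vertices are leaves of them.

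\begin{lemma}\label{lem:tree}
Every vertex of an $s$-bush other than its head is split when it is processed.
Moreover, if $U$ is a tree with gate $t$ and $U+t$ contains no excused vertex, then the following holds.
\begin{enumerate}
\item All neighbors of $U$ in $G$ other than $t$ are deleted.
\item For a leaf $x$, all edges between $x$ and $U+t$ lie in the blob of the parent of $x$. Hence $G[U+t+x]$ is balanced.
\item For every set $L'$ of leaves of even size, there is $M\subseteq U$ with $|M|=|L'|/2$ such that each component of $G[U]-M$ is adjacent to at most one vertex of $L'+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be paid in the bush, in a state $J$, and let $u$ be processed later in the bush.
We claim that no vertex removed by $F_u$ is adjacent to $x$ in $J$.
Consider the steps from $J$ until just before $u$, followed by $F_u$.
Label the blobs of these F-moves, and also the edges from the vertices they remove to the vertices paid in between.
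By Lemma~\ref{lem:blob}(4), only the final frontier and the paid vertices have positive cost.
The excess in $J$ is thus at most the number of moves, which is less than $2s$.
If the claim failed, this labeling would join $x$ to the ancestor of $u$ on the frontier of $J$, contrary to Lemma~\ref{lem:blob}(3).

A vertex $u$ other than the head is split in the state $J'$ in which it is created.
Let $B'$ be its blob there, and let $B$ be its blob when it is processed.
By the claim, the labeling of $B$ has excess $1$ in $J'$, and interior vertices of $B$ have all their $J'$-edges in $B$.
So $B\subseteq B'$ by Lemma~\ref{lem:blob}(1).
Each child in $B'$ has an edge outside $B'$, so a path in $B'$ from $u$ to it contains a child in $B$.
Hence the two children in $B$ lie in different components of $B'-u$, and $u$ is still split.

Every edge at a vertex of $U$ lies in one of the blobs or leads to a deleted vertex, which gives (1).
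Statement (2) follows from the claim for the steps after $x$ is paid, and from Lemma~\ref{lem:blob}(2) for the earlier steps.
For (3), let each vertex of $L'$ send a mark to its parent.
A vertex that receives one mark passes it to its parent, and a vertex that receives two joins $M$ and passes none.
As $|L'|$ is even, no mark reaches $t$.
Each vertex of $M$ is split, so it separates its parent and its two children from one another.
\end{proof}

\section{The Success Probability}\label{sec:prob}

We prove Theorem~\ref{thm:prob} by contradiction.
If it fails, there is a sequence of instances with $k\to\infty$ on which, for every fixed $s$, the process $P_s$ succeeds with probability at most $4^{-k}e^{o(k)}$.
Asymptotic notation in this section refers to this sequence.

We use Lemma~\ref{lem:tame}(2) in the following form.
Suppose that a family of guides has only $o(1)$-cheap runs, with a bound independent of $s$.
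Then, for every fixed $s$ and all large $k$, each of these guides has a tame run in $P_s$.
The same is therefore true when $s\to\infty$ sufficiently slowly.

\subsection{Number of Minimum Deletion Sets}

\begin{lemma}\label{lem:few}
The minimum deletion sets have only $2^{o(k)}$ different intersections with any set of $k$ vertices.
\end{lemma}

\begin{proof}
Fix $s$ and a minimum deletion set $X$.
We define a guide without interventions or flags.
It keeps a solution $S$, initially $X$, follows the plan $(S,\emptyset)$, and adds the new tokens to $S$ after each move.
If this would lead to an omitted outcome, it uses Lemma~\ref{lem:nonsplit} to choose another one.
If a step is made at a split vertex $v\notin S$ and $S$ meets the interior of $B_v$, it tosses a coin.
On one result it makes the F-step.
On the other it replaces these interior vertices by $v$, which gives another solution, and makes the D-step.

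Take a tame run of this guide, with output $X'$, and let $w\in X'\setminus X$ be a leaf of an $s$-tree.
Then $w$ entered $S$ in an event that used Lemma~\ref{lem:nonsplit}, by a coin at $w$, or as a token in the step at its parent.
The first case applies to at most four vertices per event, and in the last case a coin was tossed at the parent.
Thus $|X\setminus X'|=|X'\setminus X|=O(k/\sqrt s)$.

By Lemma~\ref{lem:tame}(1), there are at most $e^{k/s+o(k)}$ successful runs without interventions and flags.
So the number of intersections is at most $e^{k/s+o(k)}\sum_{i\le O(k/\sqrt s)}\binom ki$.
Since $s$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Forks and Phases}

A \emph{fork} is an intervention that takes an omitted outcome, excuses a child, or jumps.

\begin{lemma}\label{lem:forks}
Every successful run has $o(k)$ forks, uniformly over all runs and all $s$.
\end{lemma}

\begin{proof}
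Each fork pays a vertex $w$ with the following property.
Any set compatible with the state after the fork can be changed, inside a set $\Omega$, into one that avoids $w$ and is compatible with the state before the fork.
\begin{itemize}
\item For an omitted outcome, $w=v_1$ and $\Omega=V(B_{v_1})+v$, by Lemma~\ref{lem:nonsplit}.
\item If the child $w=v_1$ of $v$ is excused, replace $v_1$ by $v$. The labeling already covers $v_1$, and it extends to each component of $B_v-v$.
\item If $w=v$ is paid and we jump to $v_1$, replace $v$ by $v_2$. Either $v_1$ is in the solution, or its component contains no other pin because its color is fresh. We can thus shift this component to agree with $y_v$.
\end{itemize}
In the last two cases $\Omega$ consists of the two exchanged vertices.
By tightness, a solution has at most three vertices in a blob.
So each $\Omega$ contains the vertex $w$ of at most two later forks, and we can greedily select a third of the forks so that no selected $\Omega$ contains a later selected $w$.
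Starting from the output, perform the changes of any subset of the selected forks, from the last to the first.
Different subsets give different intersections with the output, and Lemma~\ref{lem:few} applies.
\end{proof}

The \emph{faithful guide} for a minimum deletion set $X$ follows a plan $(X,K)$ in which $X$ never changes.
It intervenes in three situations.
\begin{itemize}
\item If the plan leads to an omitted outcome, it takes that outcome.
\item If an F-step at a split vertex would make a child a token, it excuses that child.
\item If a D-step would pay a split vertex of $X$, and a child is in $X$ or has no trusted vertex in its component of $H-X$, it jumps to that child.
\end{itemize}
The last operation preserves the plan after a shift.
All these interventions are forks, so the run is tame for some $s\to\infty$.
The rules and tightness give the following property.
\begin{quote}
$(*)$ For every tree, the blobs of the gate, of the vertices fixed by its F-steps, and of its leaves have interiors disjoint from $X$.
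Every leaf is in $X$, and when it is paid, each of its children is joined in $H-X$ to a trusted vertex.
\end{quote}
Concatenating threads gives each trusted vertex a \emph{lineage}, which is a path in $G-X$ from a root.
Lineages of two distinct trusted vertices intersect only in a common initial part, and this part ends at a vertex where an F-move was made.

\begin{lemma}\label{lem:phases}
In every successful run, only $o(k)$ phases pay two or more vertices, uniformly over all runs and all $s$.
\end{lemma}

\begin{proof}
Let $X$ be the output.
By Lemma~\ref{lem:forks}, we may ignore the phases with a jump.
In any other phase with two payments, two paid vertices are joined by a path through vertices fixed in that phase.
Take a subpath with both ends and no inner vertex in $X$.
Between phases, each component of $G-X$ is either contained in $H$ or disjoint from it, so different paths meet different components.
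A vertex of $X$ is paid once and fixed at most once, so a third of the paths have pairwise disjoint ends.

Now take a tame run of the faithful guide for $X$ with $s\to\infty$.
It has $o(k)$ roots and pays $o(k)$ vertices that are not leaves of $s$-trees.
If the lemma fails, one of our paths has both ends among these leaves, while its component $C$ (empty if the path is an edge) contains no root and no paid vertex.
Then $C$ never contains a trusted vertex.

Let $x$ be the end that is paid first.
The path leaves $x$ through the blob of its parent or through its own blob, and by $(*)$ it cannot end in the interior.
In the first case it reaches the parent, because the parent is split.
This puts a trusted vertex in $C$.
In the second case it reaches a child of $x$, which lies in $X\cup C$.
This contradicts $(*)$.
\end{proof}

\subsection{The Three Sides of a Leaf}

Let $s_0\to\infty$ so slowly that $s_0^2\sqrt k=o(k)$, that $s_0$ times the bounds of Lemmas~\ref{lem:forks} and~\ref{lem:phases} is $o(k)$, and that a guide from the proof of Lemma~\ref{lem:few} has a tame run in $P_{s_0}$.
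From now on, $X$ is the output of this run.
We call its $s_0$-trees \emph{old} and denote the set of their leaves by $L$.
There are $o(k)$ old trees, $|L|=k-o(k)$, and an old tree with gate $t$ is a component of $G-X-t$.

Let $x\in L$ have parent $v$ and children $x_1,x_2$.
The \emph{near arm} of $x$ consists of the vertices other than $x$ on the $v$--$x$ paths in $B_v$.
For each child $x_i\notin X$, the vertices other than $x$ on the $x$--$x_i$ paths in $B_x$ form a \emph{far arm}.
A \emph{pocket} of $x$ is a component of $G-X$ that is adjacent to $x$ and lies in the interior of $B_v$ or of $B_x$.

\begin{lemma}\label{lem:arms}
\begin{enumerate}
\item Arms are connected and avoid $X$. Each arm or pocket of $x$ induces a balanced graph together with $x$. Every neighbor of $x$ outside $X$ is in an arm or a pocket of $x$.
\item If two vertices of $L$ are adjacent or share a pocket, one is a child of the other. A component is a pocket of at most two vertices of $L$, and no pocket contains an old tree.
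\item Every vertex lies in at most eight arms.
\end{enumerate}
\end{lemma}

\begin{proof}
The interiors of $B_v$ and $B_x$ avoid $X$, the latter by tightness.
All edges from $x$ to vertices not paid before $x$ lie in these two blobs, and $v$ and $x$ are split.
This gives (1).
It also shows that a neighbor of $x$, or of one of its pockets, that is paid after $x$ is a child of $x$, and that a pocket is adjacent to at most one child.

No interior vertex of $B_x$ is on the frontier of a later reduced state.
Indeed, the pins inside a component of $B_x-x$ all come from a single vertex, namely its child or a root.
Labeling the remaining edges of the component would save at least $1$ at those pins and cost at most $1$ at the child.
Since an old tree contains a former frontier vertex, (2) follows.

For the same reason, far arms of later leaves avoid the interior of $B_x$.
So a vertex $w$ lies in at most one far arm as an interior vertex, and it lies in at most two near arms.
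Suppose that $w\notin X$ is a child of $r$ leaves, the first of which is $x$.
In the state obtained by $F_x$, the vertex $w$ has internally disjoint paths to the other $r-1$ leaves.
At least $r-3$ of these leaves are in the interior of $B_w$.
Replacing them by the two children of $w$ gives a deletion set, so $r\le5$.
\end{proof}

Among old trees with a common gate, keep only one with the most leaves.
Ignore the $o(k)$ leaves that have an arm containing an old gate.
Each far arm of a remaining leaf lies in one old tree or avoids all of them, and by Lemma~\ref{lem:tree}(2) it avoids the leaf's own tree.
Select each kept tree independently with probability $\frac12$.
Taking expectations, we obtain a family $\mathcal O$ of old trees with distinct gates, and a set $L^*$ of at least $k/17$ of their leaves whose far arms avoid all trees of $\mathcal O$.

\subsection{Reaching Leaves from a Far Side}

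We define three more runs, numbered $1,2,3$.
Let $Z_j$ be the set of vertices outside $X$ that are deleted in run $j$.
Run $j$ uses the faithful guide for $X$ with two additional rules.
When one of them applies to a move, the guide intervenes and ends the iteration with that move.

First, every vertex of $Z_1\cup\dots\cup Z_{j-1}$ is excused when it is paid.
This preserves the plan by Lemma~\ref{lem:plan} and makes $Z_1,Z_2,Z_3$ disjoint.

Second, let $U\in\mathcal O$ have gate $t$.
Consider the first F-move at a vertex $v\in U+t$ whose lineage contains $t$.
This move is \emph{due} if $U$ contains no root of the current phase.
Before a due move, all lineages ending in $U+t$ contain $t$, so $v$ is the only trusted vertex there.
After it, the threads of all trusted vertices in $U$ start at $v$.
The guide lowers exactly these vertices.
The plan survives, because $t$ has left $H$ and so every component of $H-X$ that meets $U$ lies inside $U$.
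Note that every trusted vertex of a low color lies in a tree that has been lowered in this way.

To keep the run cheap, we make one exception.
Classify the due moves by their progress and by the number of leaves of $U$.
In each class, the guide \emph{skips} the lowering at the 1st, 1001st, 2001st, \dots\ due move, although it still intervenes.
The skipped moves then contribute at least a $0.001$ fraction of the progress of the due moves.
There are $O(s_0\sqrt k)$ classes, so the skipped trees have at most $k/1000+o(k)$ leaves.

Inductively, run $j$ has $o(k)$ interventions and flags whatever $s$ is.
We therefore take it to be a tame run of $P_{s_j}$ for some $s_j\to\infty$.
By $(*)$, it pays $o(k)$ vertices outside $X$, which completes the induction.
Let $W$ be the set of vertices outside $X$ paid in any of the three runs; thus $|W|=o(k)$.
Let $p$ be a large constant and $q=p^3$.

\begin{lemma}\label{lem:far}
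For each $j$, all but $k/1000+O(k/\sqrt p)$ vertices $x\in L^*$ are leaves of a $p$-tree and of a $q$-tree of run $j$ that both meet the same far arm of $x$.
\end{lemma}

\begin{proof}
Discard the trees of $\mathcal O$ that are skipped, that contain the target of a jump, or that contain the root of a phase with at least two payments.
By the choice of $s_0$, this loses $k/1000+o(k)$ leaves.
Let $x\in L^*$ belong to a remaining tree $U$ with gate $t$, and suppose that it is a leaf of a $p$-tree and of a $q$-tree of run $j$.
Let $v$ be its parent in run $j$, and let $u$ be its predecessor on the thread from $v$.
Then $u$ lies in both trees.

If $u$ is in a pocket of $x$, then so is the whole $p$-tree, and this happens for at most two leaves per $p$-tree.
The gate $t$ is interior to $B_v$ for at most two leaves per old tree.
We discard these cases and show that $u$ is not in the near arm of $x$.

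Otherwise $u\in U$, and hence $v\in U+t$.
The current phase pays at least two vertices, so it has no root in $U$, and the lineage of $v$ contains $t$.
The move at $v$ is a step, so the due move for $U$ came earlier, and $v$ and $x$ have a low color.
When $x$ is paid it is on top of the stack, so all frontier vertices have low colors.

By $(*)$, each child of $x$ in run $j$ therefore lies in a component of $H-X$ inside a lowered tree, and this component contains a neighbor of $x$.
Far arms and pockets of $x$ avoid the trees of $\mathcal O$.
So this neighbor is in the near arm, and the lowered tree is $U$.
The pin of $x$ and all trusted pins in $U$ have the same color and were propagated from $t$ inside the balanced graph $G[U+t+x]$.
Thus the labeling of the plan agrees with $y_x$ at both children.
We can remove $x$ from the plan by labeling its blob with $y_x$, which contradicts tightness.
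\end{proof}

The trees of run $j$ may be adjacent to $Z_j$, in which case they are not cut off by their gates in $G-X$.
Comparing two runs removes this problem.

\begin{lemma}\label{lem:new}
If $p$ is large, there are a set $L_1\subseteq L^*$ with $|L_1|\ge k/60$ and a family $\mathcal N$ of $p$-trees of one run such that the following holds.
\begin{enumerate}
\item Each tree in $\mathcal N$, with gate $t$, is a component of $G-X-t$ and satisfies Lemma~\ref{lem:tree}(1)--(3).
\item Each $x\in L_1$ is a leaf of a tree in $\mathcal N$ that contains a far arm of $x$.
\item Each arm of a vertex of $L_1$ is contained in every tree of $\mathcal O\cup\mathcal N$ that it meets.
\end{enumerate}
\end{lemma}

\begin{proof}
At least $k/19$ vertices of $L^*$ satisfy Lemma~\ref{lem:far} in all three runs, and each has at most two far arms.
So there are runs $i\ne j$ and at least $k/57$ vertices $x$ for which the $q$-tree $U'$ of run $i$ and the $p$-tree $U$ of run $j$ meet the same far arm.

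Discard $x$ if one of its arms contains a vertex of $W$, a gate of a $q$-tree of run $i$, or a gate of a $p$-tree of run $j$.
Discard $x$ also if $U$, $U'$, or one of their gates meets $W$, or if $U$ contains a gate of a $q$-tree of run $i$.
By Lemma~\ref{lem:arms}(3), we discard $O(k/\sqrt p+pk/\sqrt q+q|W|)=O(k/\sqrt p)$ vertices.
Let $L_1$ be the set of the remaining ones, and let $\mathcal N$ consist of their trees $U$.

For $x\in L_1$, the common far arm lies in both $U$ and $U'$ by Lemma~\ref{lem:tree}(1).
The set $U$ is connected and avoids $X$, $Z_i$, and the gate $t'$ of $U'$, so $U\subseteq U'$.
Every neighbor of $U$ therefore lies in $(U'+t')\cup X\cup Z_i$, which is disjoint from $Z_j$.
This proves (1) and (2).
Statement (3) holds because the arms are connected and avoid $X$ and the gates.
\end{proof}

\subsection{Exchange}

We complete the proof of Theorem~\ref{thm:prob} by contradicting Lemma~\ref{lem:few}.

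Select each vertex of $L_1$ and each tree of $\mathcal N$ independently with probability $\frac12$.
A vertex $x\in L_1$ \emph{survives} if $x$ and its tree in $\mathcal N$ are selected and none of the following is:
another tree of $\mathcal N$ containing an arm of $x$, a child of $x$, or another vertex with a pocket containing an arm of $x$.
Children, arms, and pockets refer to the old run.
There are at most $2+2+6$ such objects, so for some selection the set $L_2$ of survivors has size at least $2^{-12}k/60$.

By Lemma~\ref{lem:arms}, no two survivors are adjacent, and no survivor is adjacent to a pocket of another.
Each survivor has two \emph{own} trees, one in $\mathcal O$ and one in $\mathcal N$.
Its arms meet no other tree of $\mathcal O$ and no other selected tree of $\mathcal N$.

Let $L'\subseteq L_2$ contain an even number of leaves of every tree in $\mathcal O\cup\mathcal N$.
These are $O(k/\sqrt p)$ linear conditions over $\mathbb Z_2$, so there are $2^{\Omega(k)}$ such sets when $p$ is large.
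Let $M$ be the union of the sets given by Lemma~\ref{lem:tree}(3).
Each vertex of $L'$ is a leaf of two trees, so $|M|\le|L'|$.
We show that $(X\setminus L')\cup M$ is a deletion set.

Start with a consistent labeling of $G-X$, and let $x\in L'$.
Call a component of $G-X-M$ \emph{private} to $x$ if it is a pocket of $x$ or contains a neighbor of $x$ in one of its own trees.
A component of the second kind is not adjacent to the gate, so it lies inside that tree.
No other $x'\in L'$ is adjacent to a private component of $x$.
For a pocket we have seen this above.
For the second kind, an edge from $x'$ would end in an arm of $x'$; then $x'$ would be a leaf of the same tree, contrary to Lemma~\ref{lem:tree}(3).

The own trees of $x$ contain its near arm and one far arm.
So all its neighbors in non-private components lie in the one remaining arm, and their labels imply a single label for $x$.
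Give $x$ this label, or any label if there is no such neighbor.
Each private component is balanced together with $x$, so we can shift it to agree with $x$.
These shifts do not affect the neighbors of any other vertex of $L'$, and the resulting labeling is consistent.

We have found $2^{\Omega(k)}$ minimum deletion sets with different intersections with $X$.
This contradicts Lemma~\ref{lem:few} and proves Theorem~\ref{thm:prob}.\qed

\section{Linear-Time FPT Algorithms}\label{sec:fpt}

\subsection{Algorithm for \textsc{Group FVS} and Its Applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We try every $k'\le k$ as the optimum.
For $k'<k_0$ we use the algorithm of~\cite{IYY}.
Otherwise we run each of $P_1,\dots,P_{s^*}$ independently $\lceil2\cdot4^{k'}e^{-\delta k'}\rceil$ times.
Every output is a deletion set of size at most $k'$.
If $k'$ is the optimum, Theorem~\ref{thm:prob} shows that we obtain one with probability at least $1-e^{-2}$.
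The total time is $(4e^{-\delta})^kk^{O(1)}mT_\Gamma$, and the polynomial factor is absorbed by choosing $\varepsilon$ with $4e^{-\delta}<4-\varepsilon$.
\end{proof}

\textsc{Subset FVS} asks for at most $k$ vertices meeting every cycle that uses an edge of a given set $S$.
\textsc{Non-monochromatic Cycle Transversal} asks for at most $k$ vertices meeting every cycle of an edge-colored graph that uses at least two colors.

\begin{corollary}
Both problems can be solved in $O((4-\varepsilon)^km)$ time by randomized algorithms with bounded error.
\end{corollary}

\begin{proof}
We hash the labelings used in~\cite[Section~5.2]{IYY} into $\Gamma=\mathbb Z_2^b$.
For the first problem, edges of $S$ get independent uniform labels, and the other edges get $0$.
For the second, an edge $uv$ of color $c$ gets $h(u,c)+h(v,c)$, where the values of $h$ are independent and uniform.
A cycle that need not be met is balanced, and any other cycle is balanced with probability $2^{-b}$.
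Each infeasible set of at most $k$ vertices misses some cycle of the latter kind.
So for $b=O(k\log m)$, with high probability none of these sets becomes a deletion set.
A group operation takes $O(k)$ word operations.
\end{proof}

\subsection{Algorithm for \textsc{0/1/all Deletion}}

Lemma~\ref{lem:lp} holds for all 0/1/all constraints, in $O(km)$ time~\cite{IYY}.
While $A\ne\emptyset$, the algorithm of~\cite[Section~5.1]{IYY} branches into an F-move and a D-move, each of which raises the level.
We change only the way a phase is started.

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Suppose that $A=\emptyset$.
If there is a two-fan constraint, we branch on its two alternatives as in~\cite[Section~5]{IYY}.
Their parallel unit-propagation, which takes $O(m)$ time in total, shrinks the instance until both branches raise the level or no two-fan is left.

If only permutation constraints remain, we remove the satisfiable components in $O(dm)$ time and pick a vertex $u$.
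For each of its at most $d$ values, we pin $u$ and reduce.
This raises the level by exactly $1$, so there is a single frontier vertex, and we compute both moves at it.
Call a resulting state \emph{short} if it has paid exactly one vertex $w$ in this phase and has an empty frontier.
Every D-move gives a short state, so at most $d$ states are not short.
We branch into each of these.

For a short state, let $R_w$ be the component of $u$ after deleting $w$, with $R_u=\emptyset$.
This component is satisfiable.
Choose $w^*$ among these vertices with $|R_{w^*}|$ maximum.
Every other such $w$ lies in $R_{w^*}$, since otherwise $R_w\supseteq R_{w^*}+w^*$.
Hence, if a deletion set $X$ contains $w$, then $X-w+w^*$ is also a deletion set.
So one more branch, which pays $w^*$, replaces all the short states.

Let $\rho=\rho_d$; then $\rho\ge4$ and $\rho^2=\rho+4d$.
We prune every node whose level exceeds the bound, and show by induction on the remaining budget $k$ that the search tree below the start of a phase has at most $\rho^k$ leaves.
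Measure levels from the start of the phase.
Consider a node of level $\Lambda\le2k$ from which the phase cannot end with fewer than $j$ payments, where $j\le k$.
It has at most $\rho^{k-j}4^j2^{-\Lambda}$ leaves.
Indeed, this quantity is at least $1$, is at least halved in each branch, and is at least $\rho^{k-i}$ when the phase ends with $i\ge j$ payments.

After a two-fan branching we use $j=0$ and $\Lambda\ge1$, and get at most $\rho^k$ leaves in total.
A state that is not short has $\Lambda\ge2$ and needs at least two payments; we discard it if $k<2$.
The permutation case thus gives at most $\rho^{k-1}+4d\rho^{k-2}=\rho^k$ leaves.
An initial phase with prescribed values is covered by $j=0$.
The depth is $O(k)$ and each node takes $O(dkm)$ time, which proves the theorem.
\end{proof}

\end{document}
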